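# A short self-contained proof that planar graphs have nonrepetitive colourings with 12 log₂ n colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dujmović, Frati, Joret and Wood proved that every $n$-vertex planar graph has a nonrepetitive colouring with at most $8(1+\log_{3/2}n)$ colours. We prove the slightly stronger bound $12\log_2 n$, for $n\ge2$, from first principles. The proof uses neither Thue's theorem, nor a separator lemma for planar graphs, nor tree-decompositions.

## 1. Introduction

A path $v_1,\dots,v_{2t}$ in a vertex-coloured graph is *repetitive* if $v_i$ and $v_{t+i}$ have the same colour for all $i\le t$. The *nonrepetitive chromatic number* $\pi(G)$ is the least number of colours in a colouring of $G$ with no repetitive path. Graphs are finite and simple.

**Theorem.** *Every planar graph $G$ with $n\ge2$ vertices satisfies $\pi(G)\le 12\log_2 n$.*

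Since $(3/2)^3<2^2$, we have $12\log_2n\le 8\log_{3/2}n$. The case $n=1$ is trivial, so we obtain, for every $n$, the main theorem of Dujmović, Frati, Joret and Wood [3]:

$$\pi(G)\le 8(1+\log_{3/2}n).\tag{1}$$

### Previous results

The proof of (1) in [3] has three parts.

1. A lemma of Kündgen and Pelsmajer [8] colours the breadth-first layers with four colours so that the two halves of any repetitive path visit the same layers. It rests on Thue's theorem on square-free words [12].
2. A separator lemma gives, for every vertex subset of a plane triangulation, a balanced separator with at most two vertices of the subset in each layer.
3. A recursive algorithm turns these separators into depths and labels, and is analysed through its recursion tree.

In the 2012 preprint, part 2 is proved by an extremal argument with eight cases. It can instead be deduced from the fundamental-cycle lemma of Lipton and Tarjan [9]; see [4, §1.1]. Dujmović, Morin and Wood [4] also obtain layered separators from tree-decompositions of layered width 3, following Eppstein [5]. These are the simplest earlier routes to a logarithmic bound that I know. Both keep parts 1 and 3.

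The best bound I know for large $n$ is $\pi(G)\le768$, due to Dujmović, Esperet, Joret, Walczak and Wood [2]; see also the survey [13]. Its proof needs part 1, the planar product structure theorem, and a colouring theorem for graphs of bounded treewidth. That bound implies (1) only for $n\ge(3/2)^{95}\approx5\cdot10^{16}$.

### What is new

The contribution is the proof, which makes two simplifications.

- **Part 1, including Thue's theorem, is replaced by a formula.** We colour the integers so that two walks with the same colour sequence must be translates or mirror images of each other. In each case, inspecting one integer finishes the argument (Lemma 1). No induction or minimal counterexample is needed.
- **Parts 2 and 3 are replaced by one cut.** Cutting along a breadth-first tree turns $G$ into a polygon with chords, in which each vertex of $G$ corresponds to an arc. We rank the vertices of the polygon (Lemma 2), and each vertex of $G$ takes the largest rank on its arc. The only balancing fact needed is that a triangle containing the centre of its circumcircle cuts off no arc longer than a semicircle.

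The use of breadth-first layers together with logarithmically many ranks is retained from [3]. Further credits are in Section 5. Sections 2–4 contain the whole proof.

## 2. Four colours for the layers

Define $w:\{0,1,2,\dots\}\to\{\pm1,\pm2\}$ as follows. Put $w(0)=1$. For even $x>0$, write $x=2^km$ with $m$ odd, and let

$$|w(x)|=\begin{cases}1&\text{if }x\equiv0\pmod 4,\\2&\text{if }x\equiv2\pmod 4,\end{cases}\qquad
\operatorname{sign}w(x)=\begin{cases}+&\text{if }m\equiv1\pmod 4,\\-&\text{if }m\equiv3\pmod 4.\end{cases}$$

For every even $x\ge0$, put $w(x+1)=-w(x)$. The sequence begins

$$1,-1,\quad 2,-2,\quad 1,-1,\quad -2,2,\quad 1,-1,\quad 2,-2,\quad -1,1,\quad -2,2,\ \dots$$

**Lemma 1.** *Let $x_1,\dots,x_t,y_1,\dots,y_t$ be a sequence of nonnegative integers in which consecutive terms differ by at most $1$. If $w(x_i)=w(y_i)$ for all $i$, then $x_i=y_i$ for all $i$.*

*Proof.* A step from $z$ is of one of three kinds, and the colours tell them apart:

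- a step to $z$ keeps the colour;
- a step to $z+(-1)^z$ negates the colour;
- a step to $z-(-1)^z$ changes the absolute value of the colour.

So the steps $x_i\to x_{i+1}$ and $y_i\to y_{i+1}$ are always of the same kind. Hence $y_i-x_i$ always has the parity of $d:=y_1-x_1$. The two halves therefore move in parallel if $d$ is even, and in opposite directions if $d$ is odd.

Let $J$ be the set of $|d|$ consecutive integers from $x_1$ (included) to $y_1$ (excluded). The sequence $x_1,\dots,x_t,y_1$ skips no integer, so every element of $J$ is some $x_i$.

*Suppose $d$ is odd.* Then $x_i+y_i=x_1+y_1$ for all $i$. The middle element $x_i$ of $J$ is at distance $\frac12$ from $\frac12(x_1+y_1)$, so $|x_i-y_i|=1$. This is impossible, since consecutive integers have different colours.

*So $d$ is even,* and $y_i=x_i+d$ for all $i$. Since $|w(x_1)|=|w(y_1)|$, we have $4\mid d$. Suppose $d\neq0$, and write $d=2^{k+1}e$ with $e$ odd and $k\ge1$. As $|J|\ge2^{k+1}$, some $x_i$ equals $2^km$ with $m$ odd. Then $y_i=2^k(m+2e)$, and $m+2e\equiv m+2\pmod4$. Thus $w(x_i)$ and $w(y_i)$ have opposite signs, a contradiction. Hence $d=0$. ∎

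## 3. Ranks for a polygon

**Lemma 2.** *Let $H$ be a graph whose $m$ vertices lie on a circle and whose edges are non-crossing chords. Its vertices can be given positive integer ranks, each at most $R=3\log_2(1+m/2)$, so that in every connected subgraph the largest rank occurs exactly once.*

*Proof.* Use induction on $m$. If $m\le2$, use the ranks $1,\dots,m$.

Otherwise, space the vertices evenly around the circle, keeping their order, and add edges until $H$ is a triangulated regular $m$-gon. Take a triangle of the triangulation that contains the centre, possibly on its boundary. Its vertices cut the circle into three open arcs, none longer than a semicircle. So each arc contains $m'\le m/2-1$ vertices, and

$$1+m'/2\le\tfrac12(1+m/2).$$

By induction, rank the subgraph induced by each arc using ranks at most $R-3$. Give the vertices of the triangle the ranks $\lfloor R\rfloor-2$, $\lfloor R\rfloor-1$ and $\lfloor R\rfloor$.

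A connected subgraph that contains a vertex of the triangle has a unique largest rank. Any other connected subgraph lies within one arc, since no edge crosses a side of the triangle, and so the induction hypothesis applies to it. ∎

## 4. Proof of the Theorem

The case $n=2$ is trivial, so let $n\ge3$. By adding edges, we may assume that $G$ is connected. Draw $G$ on the sphere. Let $T$ be a breadth-first spanning tree, and let $h(v)$ be the depth of $v$ in $T$. This is the distance from the root to $v$ in $G$, so the depths of adjacent vertices differ by at most $1$.

**The cut.** Cut the sphere open along $T$. Since $T$ is a tree, the result is a disc. Its boundary is a cycle $C$ that runs around $T$, once along each side of each edge. Thus $C$ has $2n-2$ vertices, each a copy of a vertex of $G$. The edges of $G$ outside $T$ become non-crossing chords of $C$. Let $H$ consist of $C$ and these chords.

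For $v\in V(G)$, let $A(v)$ be the set of all copies of $v$ and of its descendants in $T$. These sets have three properties.

**(a)** *$A(v)$ is a nonempty set of consecutive vertices of $C$.* For the root, it is all of $C$. For any other $v$, the cycle $C$ enters and leaves $A(v)$ only along the two sides of the edge from $v$ to its parent.

**(b)** *If $uv\in E(G)$, then an edge of $H$ joins $A(u)$ to $A(v)$.* Indeed, $uv$ becomes a chord or two edges of $C$, each joining a copy of $u$ to a copy of $v$.

**(c)** *If $u\ne v$ and $h(u)=h(v)$, then $A(u)\cap A(v)=\emptyset$.* Indeed, the subtrees rooted at $u$ and $v$ are disjoint.

**The colouring.** Rank $H$ by Lemma 2. Since $m=2n-2$, all ranks are at most $3\log_2n$. Let $r(v)$ be the largest rank in $A(v)$, and give $v$ the colour

$$\bigl(w(h(v)),\ r(v)\bigr).$$

This uses at most $12\log_2n$ colours.

**Verification.** Suppose that $v_1,\dots,v_{2t}$ is a repetitive path. By (a) and (b), the set $U=A(v_1)\cup\dots\cup A(v_{2t})$ induces a connected subgraph of $H$. So the largest rank $M$ in $U$ occurs exactly once in $U$.

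Some vertex $v_j$ has $r(v_j)=M$. Since the path is repetitive, $r(v_i)=r(v_{t+i})=M$ for some $i\le t$. Lemma 1, applied to $h(v_1),\dots,h(v_{2t})$, gives $h(v_i)=h(v_{t+i})$. By (c), the sets $A(v_i)$ and $A(v_{t+i})$ are disjoint. Each contains a vertex of rank $M$, a contradiction. ∎

## 5. Remarks and credits

**A better constant.** One extra case in Lemma 2 gives
$$\pi(G)<10\log_2n+14.$$
Let $\rho=1.3247\ldots$ be the real root of $\rho^3=\rho+1$. We claim that $1+\log_\rho m$ ranks suffice in Lemma 2 when $m\ge1$. For $m\le3$, use distinct ranks. For $m\ge4$, let $a\le m/2$ be the number of polygon sides spanned by the longest of the three arcs.

- If $a\le m/\rho^3$, give three top ranks to the triangle, as before. Each arc has fewer than $m/\rho^3$ vertices.
- Otherwise, give two top ranks to the ends of the longest arc. No edge joins the two remaining arcs, and each has fewer than $m-a<m(1-\rho^{-3})=m/\rho^2$ vertices.

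The claim follows by induction. Section 4 then gives $\pi(G)\le4+4\log_\rho(2n)<10\log_2n+14$.

**Lemma 1.** The existence of a 4-colouring with this property is due to Kündgen and Pelsmajer [8]. The signs of $w(2),w(4),w(6),\dots$ form the paperfolding sequence, which has no square of even period, as Prodinger and Urbanek showed [11]. The last paragraph of our proof reproves this fact.

Up to renaming letters, $w(2),w(4),w(6),\dots$ is the square-free word of Carpi [1], in the form given by Kao, Rampersad, Shallit and Silva [6]. That word does not itself satisfy Lemma 1: it contains a factor $aba$, along which a walk can read $abab$. Replacing each letter $c$ by $c,-c$ repairs this without adding letters. I have not seen this construction, or the resulting proof of Lemma 1, elsewhere.

**Lemma 2 and the cut.** Logarithmic vertex rankings of outerplanar graphs, and the central triangle, are folklore; see [7] for rankings in general. Cutting a plane graph along a spanning tree is classical in map enumeration [10].

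The sets $A(v)$ are close relatives of the subtrees in the tree-decompositions of [4, 5], and [4] also uses a walk around a tree. Combining those decompositions with the method of [3] would also give $12\log_2n+O(1)$ colours. Working with arcs of one polygon removes the need to triangulate $G$, to pass to the dual graph, to verify a tree-decomposition, or to label separators layer by layer.
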